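\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Localization in adiabatic shear flow\\ for arbitrary strain-rate sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider self-similar localizing solutions of the power-law model for adiabatic shear bands. Lee, Katsaounis and Tzavaras obtained them from a heteroclinic orbit of a four-dimensional system, for sufficiently small strain-rate sensitivity. We construct the orbit in the entire unstable range of material parameters and for every admissible rate of localization. An explicit inequality decides when the profile is twice differentiable. We also determine exactly the rates for which a global profile of any kind exists. The heteroclinic orbits are always finite in number, and there is exactly one under explicit conditions that cover the previously known range. The proof replaces singular perturbation theory by shooting between blow-up and bounded far-field temperature.
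\end{abstract}

\section{Introduction}

A metal sheared at high speed may concentrate its deformation in a thin hot layer, called a shear band. In the explanation that goes back to Zener and Hollomon \cite{ZH}, softening by adiabatic heating overcomes the hardening due to strain and strain rate. A standard model of this mechanism is
\begin{equation}\label{pde}
v_t=\sigma_x,\qquad \gamma_t=u=v_x,\qquad \theta_t=\sigma u,\qquad \sigma=\theta^{-\alpha}\gamma^m u^n ,
\end{equation}
for the velocity $v$, the strain $\gamma$, the temperature $\theta$ and the stress $\sigma$. Throughout, the parameters lie in the range
\begin{equation}\label{range}
\alpha>0,\qquad m>-1,\qquad n>0,\qquad m+n<\alpha ,
\end{equation}
where the asymptotic analysis of \cite{KT} predicts instability.

We look for solutions that focus at $x=0$ with a rate $\lambda>0$:
\begin{equation}\label{ansatz}
\gamma=t^a\Gamma(\xi),\quad v=t^bV(\xi),\quad \theta=t^c\Theta(\xi),\quad \sigma=t^d\Sigma(\xi),\quad u=t^{a-1}U(\xi),\qquad \xi=t^\lambda x .
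\end{equation}
The exponents are given in \eqref{exp}. The profile has to solve
\begin{equation}\label{ode}
V'=U,\quad \Sigma'=bV+\lambda\xi U,\quad a\Gamma+\lambda\xi\Gamma'=U,\quad c\Theta+\lambda\xi\Theta'=\Sigma U,\quad \Sigma=\Theta^{-\alpha}\Gamma^mU^n
\end{equation}
for $\xi>0$. It extends by symmetry to a classical solution on the line if
\begin{equation}\label{bc}
V(0)=U'(0)=\Gamma'(0)=\Theta'(0)=\Sigma'(0)=0 .
\end{equation}

Focusing solutions were introduced by Katsaounis, Olivier and Tzavaras \cite{KOT} for an exponential viscosity law, where the problem is planar. The case $\alpha=0$ of \eqref{pde} was studied numerically in \cite{KLT}, and for small $n$ in \cite{LT}. The case $m=0$, again for small $n$, is in \cite{LKT0}. The closest work is that of Lee, Katsaounis and Tzavaras \cite{LKT}. They transform \eqref{ode} into an autonomous system with two distinguished equilibria $M_0$ and $M_1$. The second one lies in the physical sector precisely when
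\begin{equation}\label{lmax}
0<\lambda<\lmax:=\frac{2(\alpha-m-n)(1+m)}{(1+m+n)^2}.
\end{equation}
Their Theorem 1 gives an orbit from $M_0$ to $M_1$, leaving $M_0$ along a prescribed eigenvector, provided $n<n_0(\lambda,\alpha,m)$. The threshold $n_0$ comes from Fenichel's theory and is not explicit. The same perturbative method was recently applied to a diffusion-relaxation system in \cite{AKT}.

Here we remove the restriction on $n$. The results are the following.
\begin{itemize}
\item[(i)] For all parameters in \eqref{range} and all rates in \eqref{lmax}, there is a solution of \eqref{ode}, \eqref{bc} whose orbit joins $M_0$ to $M_1$ (Theorem \ref{T1}).
\item[(ii)] The orbit leaves $M_0$ in the direction prescribed in \cite{LKT} if and only if
\begin{equation}\label{C2}
n+\frac{ma}{a+2\lambda}<\frac{\alpha c}{c+2\lambda}.
\end{equation}
This is automatic when $n+|m|\le1$, but not in general. Thus \eqref{C2} describes the exact range in which the conclusion of \cite[Theorem 1]{LKT} is true.
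\item[(iii)] We find all rates for which \eqref{ode} has a global positive profile, whatever its behavior at infinity (Theorem \ref{T2}). If $m+n>0$, there is none for $\lambda\ge\lmax$. If $m+n<0$, there are profiles beyond $\lmax$, up to a second explicit threshold.
\item[(iv)] Up to scaling, only finitely many profiles join $M_0$ to $M_1$. There is exactly one if $m\le0$, or if $m\le3$ and $n\le1$, or if $\alpha-m-n\le\frac32(1+m+n)$ (Theorem \ref{T3}).
\end{itemize}
Uniqueness in the parameter region not covered by Theorem \ref{T3} remains open. We do not address the dynamic stability of the solutions.

The ansatz, the autonomous system and its equilibria are taken from \cite{LKT}. The existence proof is a topological shooting argument, a classical method for which we refer to \cite{HM}. Profiles regular at the origin form a one-parameter family. At one end of it they blow up, and at the other end the temperature stays bounded at each $x\neq0$. The main task is to show that a profile doing neither converges to $M_1$. This is done with the quantity $\Sigma^{1+\alpha}\Gamma^{\alpha-m-n}$.

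Sections \ref{S2}--\ref{S4} set up the problem. Section \ref{S5} classifies the orbits. Existence is proved in Section \ref{S6} and uniqueness in Section \ref{S7}. Section \ref{S8} describes the resulting localization.

\section{Self-similar solutions}\label{S2}

We write
$$
\beta=m+n,\qquad N=1+\beta>0,\qquad L=\alpha-\beta>0,\qquad D=N+2L .
$$
The exponents in \eqref{ansatz} are
\begin{equation}\label{exp}
b=\frac{1+m+N\lambda}{D},\qquad a=1+b+\lambda,\qquad c=2b,\qquad d=b-1-\lambda .
\end{equation}
Since $Lc-N\lambda=N(1-b)-n$, we have
\begin{equation}\label{equiv}
\lambda<\lmax\iff N(1-b)>n\iff N\lambda<Lc .
\end{equation}
We will also use the condition
\begin{equation}\label{glob}
N(1-b)>n\ \text{ if }\beta>0,\qquad 1-b\ge n\ \text{ if }\beta=0,\qquad 1-b>n\ \text{ if }\beta<0 .
\end{equation}
It follows from \eqref{lmax}, and it implies $b<1$, $d<0$ and $c<a$.

A \emph{profile} is a solution of \eqref{ode} on a maximal interval $(0,\xi_*)$ that is continuous on $[0,\xi_*)$, with $V(0)=0$ and with $\Gamma,\Theta,\Sigma,U>0$ on $[0,\xi_*)$. It is \emph{global} if $\xi_*=\infty$. Integrating the equations gives
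\begin{gather}
\Gamma(\xi)=\frac1\lambda\int_0^1\zeta^{\frac a\lambda-1}U(\zeta\xi)\,d\zeta,\qquad
\Theta(\xi)=\frac1\lambda\int_0^1\zeta^{\frac c\lambda-1}(\Sigma U)(\zeta\xi)\,d\zeta,\label{avg}\\
V=\lambda\xi\Gamma+(1+b)\int_0^\xi\Gamma,\qquad \Sigma=\Sigma_0+\lambda\xi V+(b-\lambda)\int_0^\xi V,\label{int}
\end{gather}
where $\Sigma_0=\Sigma(0)$, and likewise for the other unknowns. In particular $U_0=a\Gamma_0$ and $c\Theta_0=\Sigma_0U_0$, so $\Gamma_0$ determines all the values at the origin. Any $\Gamma_0>0$ can be reached by the scaling
$$
(\Gamma,U,V,\Theta,\Sigma)(\xi)\mapsto\big(\mu^{\frac{2+2\alpha}D}\Gamma,\ \mu^{\frac{2+2\alpha}D}U,\ \mu^{\frac ND}V,\ \mu^{\frac{2N}D}\Theta,\ \mu^{-\frac{2L}D}\Sigma\big)(\mu\xi),\qquad \mu>0 .
$$
Let $\lambda_-=\min\{b,\lambda\}$ and $\lambda_+=\max\{b,\lambda\}$. Comparing $\Sigma'$ with $(\xi V)'$ gives
\begin{equation}\label{Sig}
\Sigma_0+\lambda_-\xi V\le\Sigma\le\Sigma_0+\lambda_+\xi V .
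\end{equation}

It is useful to regard a profile as the history of the material point $x=1$. Thus $\xi=t^\lambda$, and $\gamma(t)$, $\theta(t)$, $\sigma(t)$, $u(t)$ denote the functions \eqref{ansatz} at $x=1$. They satisfy
\begin{equation}\label{hist}
\gamma^{m/n}\gamma_t=(\sigma\theta^\alpha)^{1/n},\qquad \theta(t)=\int_0^t\sigma\,d\gamma,\qquad \gamma(0)=0 .
\end{equation}

\begin{lemma}\label{cont}
If $\xi_*<\infty$, then $\Gamma$ is unbounded on $[0,\xi_*)$.
\end{lemma}
\begin{proof}
Suppose $\Gamma$ is bounded. Then $V$, $\Sigma$ and $\theta$ are bounded by \eqref{int} and \eqref{hist}. Moreover $\gamma$, $\theta$ and $\Sigma$ are increasing. Near $\xi_*$ the solution therefore stays in a compact set on which \eqref{ode} is regular, and it can be continued.
\end{proof}

\section{Reduction to the construction of a heteroclinic orbit}\label{S3}

Following \cite{LKT}, set
$$
p=\frac{\xi^2\Gamma}{\Sigma},\qquad q=\frac{b\xi V}{\Sigma},\qquad r=\frac U\Gamma,\qquad s=\frac{\Sigma\Gamma}{\Theta}.
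$$
A dot denotes differentiation with respect to $\tau=\log t=\lambda^{-1}\log\xi$. The growth rates of strain, temperature and stress are
\begin{equation}\label{rates}
\frac{\dot\gamma}{\gamma}=r,\qquad \frac{\dot\theta}{\theta}=k:=rs,\qquad \frac{\dot\sigma}{\sigma}=Y:=d+\lambda q+\lambda^2pr .
\end{equation}
Logarithmic differentiation turns \eqref{ode} into
\begin{equation}\label{S}\tag{S}
\begin{aligned}
\dot p&=p\,(r-2-Y), & n\dot r&=r\,\big(Y+n+(\alpha s-\beta)r\big),\\
\dot q&=q\,(b-1-Y)+\lambda bpr,\qquad & \dot s&=s\,\big(Y+(1-s)r\big).
\end{aligned}
\end{equation}
This is system (S) of \cite{LKT}, where the independent variable is $\lambda\tau$. Scaling a profile translates $\tau$. The central quantity in our argument is
\begin{equation}\label{J}
J=r^ns^\alpha=\Sigma^{1+\alpha}\Gamma^{L}.
\end{equation}

\begin{lemma}\label{sbound}
If $b<1$, every profile satisfies $s\le\bar s:=1+2\lambda_+/\lambda_-$.
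\end{lemma}
\begin{proof}
Since $\sigma\ge\Sigma_0t^d$ and $d<0$, \eqref{hist} gives $\theta\ge\Sigma_0t^d\gamma$. Put $\varsigma=\xi V\Gamma/\Theta$. By \eqref{Sig}, $\lambda_-\varsigma\le s\le1+\lambda_+\varsigma$. By \eqref{int}, $\lambda\xi U/V\le r$. Hence
$$
\dot\varsigma/\varsigma=b-1+\lambda\xi U/V+r-rs\le r(2-\lambda_-\varsigma).
$$
As $\varsigma$ vanishes at $\xi=0$, it stays below $2/\lambda_-$.
\end{proof}

\section{Equilibria and their linear stability}\label{S4}

In Sections \ref{S4} and \ref{S5} we assume \eqref{glob}. Statements involving $M_1$, or the index $i=1$, require \eqref{lmax}.

The planes $\Pi_i=\{p=0,\ q=i\}$, $i=0,1$, are invariant. On them $Y$ equals $Y_0=d$ and $Y_1=b-1$ respectively. They contain the equilibria $M_i=(0,i,r_i,s_i)$, where $s_i=k_i/r_i$ and
$$
(r_0,k_0)=(a,c),\qquad (r_1,k_1)=\Big(a-\frac{(1+\alpha)\lambda}{L},\ c-\frac{N\lambda}{L}\Big).
$$
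We have $k_i>0$ and $r_i-k_i=-Y_i>0$, so $0<s_i<1$. Let $J_i=r_i^ns_i^\alpha$. Along every orbit with $r,s>0$,
\begin{equation}\label{rel}
\begin{aligned}
n\dot r/r&=(Y-Y_i)+\alpha(k-k_i)-\beta(r-r_i),\\
\dot s/s&=(Y-Y_i)+(1-s_i)(r-r_i)-r(s-s_i),\\
\dot J/J&=(1+\alpha)(Y-Y_i)+L(r-r_i).
\end{aligned}
\end{equation}
In the coordinates $(\log r,\log s)$, the linearization at $M_i$ within $\Pi_i$ is
$$
A_i=\begin{pmatrix}(\alpha k_i-\beta r_i)/n&\alpha k_i/n\\ r_i-k_i&-k_i\end{pmatrix},\qquad \det A_i=-\frac{Lr_ik_i}{n}<0 .
$$
The off-diagonal entries are positive. So $M_i$ is a saddle in $\Pi_i$, and the right and left eigenvectors of its positive eigenvalue can be chosen with positive entries. The unstable curve has an \emph{upper branch}, starting in $\{r>r_i,\ s>s_i\}$, and a \emph{lower branch}, starting in $\{r<r_i,\ s<s_i\}$. The other two eigenvalues at $M_1$ are $-N\lambda/L$ and $-\lambda$.

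Let $z_-<0<z_+$ be the eigenvalues of $A_0$. We have $n\det(z-A_0)=(z+a)(z+c)F(z)$, where
$$
F(z)=n+\frac{ma}{a+z}-\frac{\alpha c}{c+z}=-L+\frac{\alpha z}{c+z}-\frac{mz}{a+z}.
$$
For $z>0$, therefore, $z<z_+$ if and only if $F(z)<0$. In particular, \eqref{C2} means $z_+>2\lambda$.

\begin{lemma}\label{eig}
One always has $z_+>\lambda$. If \eqref{lmax} holds and $n+|m|\le1$, then $z_+>2\lambda$.
\end{lemma}
\begin{proof}
Assume \eqref{lmax}. Since $m>-1$ and $a>c$,
$$
F(\lambda)<-L+\frac{(1+\alpha)\lambda}{c+\lambda}=\frac{N\lambda-Lc}{c+\lambda}<0 .
$$
Similarly $(c+2\lambda)F(2\lambda)\le-Lc+2\lambda(\beta+\max\{-m,0\})<\lambda(n+|m|-1)$.

If \eqref{glob} holds but \eqref{lmax} does not, then $b\le1-n$. Using $a>c$ and $\beta a-\alpha c=d+n$, we get
$$
(a+\lambda)F(\lambda)<n\lambda+\beta a-\alpha c=b-(1-n)(1+\lambda)<0. \qedhere
$$
\end{proof}

To incorporate the condition $V(0)=0$, replace $q$ by $w=q/(bp)=V/(\xi\Gamma)$. Then
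$$
\dot w=\lambda r+(1+b-r)w,\qquad Y=d+\lambda p\,(bw+\lambda r).
$$
As $\tau\to-\infty$, the orbit $(p,w,r,s)$ of any profile tends to the equilibrium $(0,a,a,s_0)$. Its eigenvalues are $2\lambda$, $z_+$, $z_-$ and $-\lambda$. It thus has a two-dimensional analytic local unstable manifold $\cW$, which we take so small that $Y<0$ on it.

Conversely, consider an orbit issuing from $\cW$ with $p>0$. Since $\dot p/p\to2\lambda$ exponentially, $\xi^{-2}p$ has a positive limit at $\xi=0$. The relations $\Gamma/\Sigma=\xi^{-2}p$ and \eqref{J} determine $\Gamma$ and $\Sigma$, and then $U=r\Gamma$, $\Theta=\Sigma\Gamma/s$ and $V=w\xi\Gamma$ complete a profile.

The coordinate $p$ is a left eigenvector for the eigenvalue $2\lambda$, so it can serve as one of two linear coordinates on $\cW$. Take a small level curve of a quadratic Lyapunov function in these coordinates. Its part in $\{p\ge0\}$ is an analytic arc transverse to the flow, which we parametrize by $\phi\in[-1,1]$. Then:
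\begin{itemize}
\item the profiles with a given $\Gamma_0$ correspond one-to-one to the values $\phi\in(-1,1)$;
\item the orbits $\phi=1$ and $\phi=-1$ lie in $\{p=0\}$, and their components $(r,s)$ trace the upper and the lower branch in $\Pi_0$.
\end{itemize}

\section{Characterization of the orbits}\label{S5}

\subsection{Blow-up}

Let $\cR=\{r>a,\ J>J_0\}$. This open set contains $\{r>a,\ s>s_0\}$.

\begin{lemma}\label{blow}
A profile whose orbit meets $\cR$ is not global. A profile whose orbit avoids $\cR$ is global and satisfies, as $\xi\to\infty$,
\begin{equation}\label{far}
\Gamma=O(\xi^{-1-N/L}),\qquad V\to V_\infty=(1+b)\int_0^\infty\Gamma,\qquad \frac\Sigma\xi\to bV_\infty,\qquad p\to0,\qquad q\to1 .
\end{equation}
\end{lemma}
\begin{proof}
We use \eqref{rel} with $i=0$, noting that $Y\ge Y_0$. In $\cR$ the quantity $J$ increases. At a first exit point we would therefore have $r=a$ and $s>s_0$, whence $\dot r>0$. So $\cR$ is forward invariant.

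Suppose a global orbit enters $\cR$. Then $\Gamma$ is eventually increasing, and $\Sigma\to\infty$ by \eqref{Sig}, so $J\to\infty$. Lemma \ref{sbound} gives $r\ge(J/\bar s^\alpha)^{1/n}$. Thus $\dot J\ge C^{-1}J^{1+1/n}$ for large $\tau$, which is impossible for a global solution.

If the orbit avoids $\cR$, then $J\le a^n\bar s^\alpha$, and so $\Gamma\le C\Sigma^{-(1+\alpha)/L}$. By Lemma \ref{cont} the profile is global. By \eqref{Sig}, $\Sigma\ge\lambda_-V(1)\xi$ for $\xi\ge1$. Since $1+\alpha=L+N$, this gives the bound on $\Gamma$. The rest follows from \eqref{int}.
\end{proof}

\subsection{Bounded temperature}

Define
$$
\Phi=(p+s)(1+r^{n/\beta})\quad\text{if }\beta>0,\qquad\qquad \Phi=p+r+s\quad\text{if }\beta\le0 .
$$

\begin{lemma}\label{frozen}
There is $\varepsilon=\varepsilon(\alpha,m,n,\lambda)>0$ with the following property. If a profile has $\Phi<\varepsilon$ at some time $\tau_0$, then it is global and $\theta(t)$ is bounded. If $m>0$, then also $s<m/\alpha$ for $\tau\ge\tau_0$.
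\end{lemma}
\begin{proof}
All constants depend only on $\alpha,m,n,\lambda$. Let $t_0=e^{\tau_0}$ and $y=t/t_0\ge1$. Write $\hat\gamma(y)=\gamma(t)/\gamma(t_0)$, and define $\hat\theta$, $\hat\sigma$ in the same way. With $p_*,r_*,s_*$ the values at $\tau_0$,
$$
\hat\gamma^{m/n}\hat\gamma_y=r_*(\hat\sigma\hat\theta^\alpha)^{1/n},\qquad \hat\theta_y=s_*\hat\sigma\hat\gamma_y .
$$
Put $I(y)=\int_1^y\zeta^{b-1}d\hat\gamma(\zeta)$. We have $dV=\lambda t^{-1-b}d\gamma$ and $p=\gamma/(t^2\sigma)$. The upper bound in \eqref{Sig} at $t$ and the lower bound at $t_0$ then give
$$
\hat\sigma\le C_0y^{b-1}(1+p_*I),\qquad\text{and hence}\qquad \hat\theta\le1+C_0s_*(1+p_*I)I .
$$
As long as $(p_*+s_*)I\le1$, it follows that
\begin{equation}\label{boot}
\hat\sigma\le2C_0y^{b-1},\qquad \hat\theta\le1+2C_0,\qquad \hat\gamma^{m/n}\hat\gamma_y\le C_1r_*y^{(b-1)/n}.
\end{equation}
We claim that then $\hat\gamma\le C_2R\,y^{e}$ for a fixed exponent $e<1-b$. Here $R=1+r_*^{n/\beta}$ if $\beta>0$, and $R=1$ otherwise.
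\begin{itemize}
\item If $\beta>0$, \eqref{glob} allows us to choose $\max\{0,(n+b-1)/\beta\}<e<1-b$. Integration gives $\hat\gamma^{\beta/n}\le1+Cr_*y^{e\beta/n}$.
\item If $\beta=0$, then $(b-1)/n\le-1$ and $\hat\gamma\le y^{C_1r_*}\le y^{(1-b)/2}$ for small $\varepsilon$.
\item If $\beta<0$, then $(b-1)/n<-1$ and $1-\hat\gamma^{\beta/n}\le Cr_*$. So $\hat\gamma\le2$ for small $\varepsilon$.
\end{itemize}
An integration by parts now gives $I\le C_3R$, so that $(p_*+s_*)I\le C_3\varepsilon\le\frac12$ for small $\varepsilon$. By continuity these bounds hold on the whole interval of existence, and Lemma \ref{cont} shows that the profile is global. Finally, $s=s_*\hat\sigma\hat\gamma/\hat\theta\le2C_0C_2\varepsilon$.
\end{proof}

We fix this $\varepsilon$ from now on.

\begin{lemma}\label{descent}
Let $i\in\{0,1\}$. Suppose that along an orbit $p\to0$, $Y\to Y_i$ and $J\to0$ as $\tau\to\infty$, while $s$ is bounded and eventually $r\le r_i$. Then $\Phi\to0$.
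\end{lemma}
\begin{proof}
Since $r$ and $s$ are bounded and $J\to0$, we have $k\to0$.

If $\beta>0$, then $n\dot r/r=Y_i+n-\beta r+o(1)$, so $\limsup r\le\max\{0,(Y_i+n)/\beta\}$. Therefore
$$
\limsup\dot s/s\le\max\{Y_i,\ (NY_i+n)/\beta\},
$$
which is negative by \eqref{glob} and $Y_i\le b-1$. Thus $s\to0$.

If $\beta\le0$, then \eqref{rel} gives $n\dot r/r\le-\alpha k_i+o(1)$. So $r\to0$, and then $\dot s/s\to Y_i<0$.
\end{proof}

\begin{lemma}\label{branch}
In $\Pi_i$, the upper branch meets $\cR$, and $\Phi\to0$ along the lower branch.
\end{lemma}
\begin{proof}
By \eqref{rel} and $Y_i<0$, the sets $\{r<r_i,\ s<s_i\}$ and $\{r>r_i,\ s_i<s<1\}$ are forward invariant in $\Pi_i$. In the first, $J$ decreases from $J_i$, and in the second it increases from $J_i$. If $J$ had a finite positive limit, the branch would stay in a compact subset of $\{r,s>0\}$. Its $\omega$-limit set would be an invariant subset of $\{r=r_i\}$, hence equal to $M_i$, and this contradicts the strict monotonicity of $J$. So $J\to0$ on the lower branch, where Lemma \ref{descent} applies. On the upper branch $J\to\infty$, and hence $r\to\infty$.
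\end{proof}

\subsection{Convergence to $M_1$}

\begin{proposition}\label{tri}
Assume \eqref{lmax}. The orbit of a profile does exactly one of the following: it meets $\cR$, it meets $\{\Phi<\varepsilon\}$, or it converges to $M_1$.
\end{proposition}
\begin{proof}
The alternatives exclude one another by Lemmas \ref{blow} and \ref{frozen}, because $k\to k_1>0$ forces $\theta\to\infty$.

Let the orbit avoid $\cR$, so that $J$ is bounded and \eqref{far} holds. Put $f=\log(\xi^{(1+\alpha)/L}\Gamma)$. Then
$$
\dot f=r-r_1,\qquad \log J=Lf+(1+\alpha)\log(bV_\infty)+o(1)\quad\text{as }\tau\to\infty .
$$
At times when $r=r_1$ we have $Y=Y_1+o(1)$, and so
\begin{equation}\label{turn}
n\ddot f/r_1=\alpha r_1(s-s_1)+o(1).
\end{equation}
Consequently $J\le J_1+o(1)$ at the local maxima of $f$, and $J\ge J_1-o(1)$ at its local minima. If $\liminf f<\limsup f$, these two limits are approached along local minima and local maxima respectively. This gives $\limsup J\le J_1\le\liminf J$, a contradiction. Hence $J$ has a limit $J_\infty\in[0,\infty)$.

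Suppose $J_\infty=0$. Then $f\to-\infty$, so $r<r_1$ at arbitrarily large times. Also $s$ is small whenever $r=r_1$ and $\tau$ is large, and \eqref{turn} then gives $\dot r<0$. Thus $r<r_1$ for all large $\tau$, and so $Y\to Y_1$. By Lemmas \ref{sbound} and \ref{descent}, $\Phi\to0$.

Suppose $J_\infty>0$. Then $f$ converges, so $\int_\tau^{\tau+1}r$ is bounded for large $\tau$. Since $n\dot r/r\ge d-|\beta|r$, we get $r(\tau)\le C\int_\tau^{\tau+1}r$, so $r$ is bounded. Hence $Y\to Y_1$ and $\dot r$ is bounded. A convergent function with bounded second derivative has derivative tending to zero, so $r\to r_1$. Then $s$ converges because $J$ does, and $\dot r$ converges by \eqref{rel}. The limit of $\dot r$ must be zero, which means $s\to s_1$.
\end{proof}

\subsection{Behavior near the singular point}

Let $X_{01}$ be the eigenvector of \eqref{S} at $M_0$ for the eigenvalue $2\lambda$. In \cite{LKT} it is normalized as $(1,ba,\ast,\ast)$, and the heteroclinic orbit is required to satisfy
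\begin{equation}\label{tang}
\xi^{-2}\big((p,q,r,s)-M_0\big)\to\kappa X_{01}\quad\text{as }\xi\to0,\qquad \kappa>0 .
\end{equation}
Since \eqref{tang} implies $w\to a$, every orbit with this property is the orbit of a profile.

\begin{proposition}\label{reg}
Every profile is $C^1$ up to $\xi=0$ and satisfies \eqref{bc}. If \eqref{C2} holds, every profile satisfies \eqref{tang}, and $U$ is $C^2$ with $U''(0)<0$. If \eqref{C2} fails, no global profile has $(r-a,s-s_0)=O(\xi^2)$. In that case a global profile neither satisfies \eqref{tang} nor has $U$ of class $C^2$ up to $0$.
\end{proposition}
\begin{proof}
On $\cW$ the distance to the equilibrium is $O(e^{z\tau})$ for each $z<\min\{2\lambda,z_+\}$. By Lemma \ref{eig} we may take $z>\lambda$. Then $r-a$, $k-c$, $Y-d$ and $\dot r$ are $o(\xi)$. They equal $\lambda\xi\Gamma'/\Gamma$, $\lambda\xi\Theta'/\Theta$, $\lambda\xi\Sigma'/\Sigma$ and $\lambda\xi r'$, and $U=r\Gamma$. This proves the first assertion.

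Let $\mathbf y=(\log(r/a),\log(s/s_0))$ and $\kappa=\lim_{\xi\to0}\xi^{-2}p$. Suppose $\mathbf y=O(e^{2\lambda\tau})$. Then, for some $\epsilon>0$,
$$
\dot{\mathbf y}=A_0\mathbf y+\kappa e^{2\lambda\tau}\mathbf e+O(e^{(2\lambda+\epsilon)\tau}),\qquad \mathbf e=\lambda a(b+\lambda)\,(1/n,\,1)^{T}.
$$
If $z_+=2\lambda$, pair this equation with a positive left eigenvector $\boldsymbol\ell$ of $A_0$. The derivative of $e^{-2\lambda\tau}\boldsymbol\ell\cdot\mathbf y$ then has a positive limit at $-\infty$, contradicting its boundedness. If $z_+\ne2\lambda$, variation of constants gives
$$
e^{-2\lambda\tau}\mathbf y\to\kappa(2\lambda-A_0)^{-1}\mathbf e .
$$
For $z_+<2\lambda$ the matrix $(2\lambda-A_0)^{-1}=\int_0^\infty e^{(A_0-2\lambda)\zeta}d\zeta$ has positive entries. The orbit then meets $\cR$ and is not global. Note also that $U\in C^2$ implies $\mathbf y=O(\xi^2)$, by \eqref{bc}, \eqref{avg} and \eqref{Sig}. This proves the assertions for the case that \eqref{C2} fails.

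If $z_+>2\lambda$, then $2\lambda$ is the smallest unstable eigenvalue on $\cW$ and is simple. So $\mathbf y=O(e^{2\lambda\tau})$, and \eqref{tang} follows. The first row of $(2\lambda-A_0)^{-1}$ is $(2\lambda+c,\ \alpha c/n)$ divided by a negative determinant. Hence $\xi^{-2}(r-a)\to-C<0$. The differential equations give $\xi^{-2}\dot r\to-2\lambda C$ and $\xi^{-2}\ddot r\to-4\lambda^2C$. So $r$ is $C^2$ in $\xi$ with $r''(0)<0$. The same then holds for $\Gamma$, since $\Gamma'/\Gamma=(r-a)/(\lambda\xi)$, and for $U=r\Gamma$.
\end{proof}

\subsection{The sign of the stress rate}

Put
$$
Q=\lambda q,\qquad W=\lambda^2pr,\qquad \rho=\dot u/u=(Y+\alpha k-mr)/n,
$$
so that $Y=d+Q+W$. From \eqref{S},
\begin{equation}\label{aux}
\begin{gathered}
\dot r=r(1+\rho-r),\qquad \dot k=k(1+Y+\rho-k),\qquad \dot W=W(\rho-1-Y),\\
\dot Q=Q(\lambda-Q-W)+bW,\qquad \dot Y=(Q+W)(b-1-Y)+W\rho .
\end{gathered}
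\end{equation}

\begin{lemma}\label{stress}
Let $m>0$. Suppose a profile has $Y<0$ for $\tau<\tau_1$ and $Y(\tau_1)=0$. Then $s(\tau_1)>m/\alpha$ and $\dot Y(\tau_1)>0$.
\end{lemma}
\begin{proof}
At $\tau_1$ we have $0\le\dot Y=-|d|(1-b)+W\rho$. So $n\rho=\alpha k-mr>0$, which is the first claim.

The stress has been decreasing up to $\tau_1$, so \eqref{hist} gives $\theta>\sigma\gamma$, that is, $r>k$. If $\dot Y(\tau_1)=0$, then \eqref{aux} yields
$$
n\ddot Y/W=n\dot\rho+n\rho(\rho-1)=n\rho(2\rho-k)+mr(r-k).
$$
This is positive if $\rho\ge k$. If $\rho<k$, use $m(r-k)=(\alpha-m)k-n\rho>n(k-\rho)$ and $r>\rho$ to see that it exceeds $n\rho^2$. In both cases $Y$ has a strict local minimum at $\tau_1$, contrary to the hypothesis.
\end{proof}

\section{Existence via shooting}\label{S6}

\begin{theorem}\label{T1}
Let $(\alpha,m,n)$ satisfy \eqref{range}, and let $0<\lambda<\lmax$ and $\Gamma_0>0$. There is a global $C^1$ profile with $\Gamma(0)=\Gamma_0$ that satisfies \eqref{bc} and whose orbit joins $M_0$ to $M_1$. If $m>0$, it can be chosen so that $\sigma_t<0$ everywhere. Moreover:
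\begin{itemize}
\item[(i)] If \eqref{C2} holds, and in particular if $n+|m|\le1$, the orbit satisfies \eqref{tang}, and $U$ is $C^2$ with $U''(0)<0$.
\item[(ii)] If \eqref{C2} fails, no orbit from $M_0$ to $M_1$ satisfies \eqref{tang}, and $U$ is not $C^2$ up to the origin.
\end{itemize}
\end{theorem}

\begin{proof}
For $m\le0$, let $\mathcal B$ be the set of $\phi\in(-1,1)$ whose orbit meets $\cR$. Let $\mathcal F$ be the set of those whose orbit meets $\{\Phi<\varepsilon\}$.

For $m>0$ we modify both sets. We add to $\mathcal B$ the orbits on which $Y$ takes a positive value. We keep in $\mathcal F$ only the orbits that have $\Phi(\tau_0)<\varepsilon$ at a time $\tau_0$ such that $Y<0$ on $(-\infty,\tau_0]$.

Both sets are open, by continuous dependence and because $Y<0$ on $\cW$. By Lemma \ref{branch}, $\mathcal B$ contains all $\phi$ near $1$. By the same lemma, and since $Y\equiv d<0$ for $\phi=-1$, the set $\mathcal F$ contains all $\phi$ near $-1$.

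The two sets are disjoint. Indeed, an orbit from $\mathcal F$ is global by Lemma \ref{frozen}, so it avoids $\cR$. If $m>0$, it also has $s<m/\alpha$ after $\tau_0$, so $Y$ never vanishes, by Lemma \ref{stress}.

Since $(-1,1)$ is connected, some $\phi$ belongs to neither set. Its orbit avoids $\cR$. If $m>0$, it has $Y\le0$, and hence $Y<0$ by Lemma \ref{stress}. In either case it avoids $\{\Phi<\varepsilon\}$, because $\phi\notin\mathcal F$. By Proposition \ref{tri} it converges to $M_1$. The remaining statements follow from Proposition \ref{reg} and Lemma \ref{eig}.
\end{proof}

\begin{remark}
Case (ii) does occur. For $(\alpha,m,n)=(3,0,2)$ we have $b=(1+3\lambda)/5$ and $\lmax=2/9$. Condition \eqref{C2} fails exactly for $\lambda\ge1/7$.
\end{remark}

For $\lambda\ge\lmax$ the point $M_1$ is no longer in the sector $r,s>0$. This alone does not exclude profiles with a different far field. The next theorem settles the question. Put
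$$
\lambda_*=\frac{(1-n)D-1-m}{N}.
$$

\begin{theorem}\label{T2}
Let $(\alpha,m,n)$ satisfy \eqref{range} and let $\lambda>0$. A global profile exists if and only if \eqref{glob} holds, that is,
$$
\lambda<\lmax\ \text{ if }m+n>0,\qquad \lambda\le\lmax\ \text{ if }m+n=0,\qquad \lambda<\lambda_*\ \text{ if }m+n<0 .
$$
In the last case $\lambda_*>\lmax$. When \eqref{glob} holds, for each $\Gamma_0>0$ there is a continuum of global profiles that satisfy \eqref{bc} and have $\theta(t,x)$ bounded in $t$ for each $x\ne0$.
\end{theorem}

\begin{proof}
The rates $\lmax$ and $\lambda_*$ correspond to $b=1-n/N$ and $b=1-n$. This gives the restatement of \eqref{glob} and the inequality between them. Under \eqref{glob}, all $\phi$ near $-1$ yield profiles with the stated properties, by Lemmas \ref{branch} and \ref{frozen} and Proposition \ref{reg}.

Now suppose that \eqref{glob} fails and that a global profile exists. By \eqref{Sig}, $\sigma\ge C^{-1}t^{b-1}$ for $t\ge1$. We show that such a stress forces blow-up in finite time, an effect known for prescribed boundary stress from \cite{Tz}.

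Let $\beta<0$, so that $1-b\le n$. Then \eqref{hist} gives $\gamma^{m/n}\gamma_t\ge C^{-1}t^{-1}$ for $t\ge1$. Since $m/n<-1$, the left side is integrable on $(1,\infty)$, a contradiction.

Let $\beta\ge0$, and put $G=t^{-n/N}\gamma$ and $\psi=t^{n/N}\sigma$. Then $\psi\ge C^{-1}$ for $t\ge1$, and $\psi\to\infty$ if $\beta=0$. From
$$
\theta(t)\ge\theta(1)+C^{-1}t^{-n/N}\big(\gamma(t)-\gamma(1)\big)
$$
we get $G\le C\theta$. Furthermore,
$$
\dot G=G\Big(r-\frac nN\Big),\qquad \dot\theta=\psi Gr,\qquad r^n=\psi\theta^\alpha G^{-\beta}\ge C^{-1}\psi\theta^L .
$$
If $\beta>0$, then $r$ is large whenever $G$ is small. So $G$ is bounded below, as are $r$ and $\psi$, and $\theta\to\infty$. Thus $r\to\infty$ both for $\beta>0$ and for $\beta=0$. Eventually $\dot G\ge Gr/2\ge C^{-1}G^{1+L/n}$, which is impossible for a global solution.
\end{proof}

\begin{remark}
At $\alpha=0$, the formula for $\lambda_*$ reduces to the bound on the rate imposed in \cite{LT}, after the change of sign of $m$ used there.
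\end{remark}

\section{Uniqueness}\label{S7}

Call a profile \emph{heteroclinic} if its orbit converges to $M_1$.

\begin{theorem}\label{T3}
Assume \eqref{range} and \eqref{lmax}, and fix $\Gamma_0>0$. The heteroclinic profiles with $\Gamma(0)=\Gamma_0$ are finite in number. There is exactly one under each of the conditions
$$
\mathrm{(a)}\ \ m\le0,\qquad\quad \mathrm{(b)}\ \ \lambda\le1+2b,\qquad\quad \mathrm{(c)}\ \ n(2-b)^2\le8(1-b).
$$
In particular, there is exactly one for every $\lambda\in(0,\lmax)$ if $m\le0$, or if $m\le3$ and $n\le1$, or if $L\le\frac32N$.
\end{theorem}

For fixed $\alpha,m,\lambda$ as in \cite[Theorem 1]{LKT}, condition (c) holds for all small $n$. The orbit found there is therefore unique.

\subsection{Proof of finiteness}

Let $\mathcal H$ be the set of $\phi\in(-1,1)$ that give heteroclinic profiles. It is compact by Proposition \ref{tri} and Lemma \ref{branch}.

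Let $\phi_*\in\mathcal H$. At a fixed large time, the orbits with $\phi$ near $\phi_*$ are close to the saddle $M_1$. Those not on its local stable manifold leave along one of the two unstable branches in $\Pi_1$. If $\phi$ is near enough to $\phi_*$, Lemma \ref{branch} shows that they then meet $\cR$ or $\{\Phi<\varepsilon\}$, so they are not heteroclinic.

The local stable manifold is an analytic hypersurface. Near $\phi_*$, then, $\mathcal H$ is the zero set of an analytic function. The set of accumulation points of $\mathcal H$ is therefore both open and closed in $(-1,1)$. It is not the whole interval, so it is empty, and $\mathcal H$ is finite. \qed

\subsection{Two preliminary observations}

\begin{lemma}\label{noorder}
Two heteroclinic profiles cannot satisfy $\Gamma_1<\Gamma_2$ on all of $(0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{far}, the second profile would have the larger $V_\infty$. By \eqref{J} and \eqref{far},
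\begin{equation}\label{tail}
\xi^{(1+\alpha)/L}\,\Gamma\to K:=J_1^{1/L}(bV_\infty)^{-(1+\alpha)/L}.
\end{equation}
Hence $\Gamma_2<\Gamma_1$ for large $\xi$, a contradiction.
\end{proof}

Next let $Z=(\log\Gamma,\log\Theta,\log\Sigma,\log(V/\xi))$. By \eqref{ode}, it solves an equation of the form $\dot Z=f_0(Z)+e^{2\lambda\tau}f_1(Z)$ with $f_0,f_1$ smooth. Denote a variation of $Z$ by $(g,h,j,\nu)$, and that of $\log U$ by $\upsilon$. With $\omega=\lambda\xi U/V$, the linearized system is
\begin{equation}\label{lin}
\begin{gathered}
\dot g=r(\upsilon-g),\qquad \dot h=k(j+\upsilon-h),\qquad \dot\nu=\omega(\upsilon-\nu),\\
\tfrac{d}{d\tau}j=Q\nu+W\upsilon-(Q+W)j,\qquad n\upsilon=j+\alpha h-mg .
\end{gathered}
\end{equation}
As $\tau\to-\infty$, $(r,k,\omega,Q,W)\to(a,c,\lambda,0,0)$ exponentially. The limiting matrix has eigenvalues $z_+,z_-,0,-\lambda$.

A linear system whose matrix converges exponentially has a fundamental system asymptotic to one of the limiting system \cite[Chapter 3]{CL}. Therefore any nonzero solution that tends to zero at $-\infty$ satisfies
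\begin{equation}\label{mode}
(g,h,j,\nu,\upsilon)=Ce^{z_+\tau}\Big[\Big(\frac a{a+z_+},\ \frac c{c+z_+},\ 0,\ \frac\lambda{\lambda+z_+},\ 1\Big)+o(1)\Big],\qquad C\ne0 .
\end{equation}
The difference of the vectors $Z$ of two distinct profiles with the same $\Gamma_0$ solves a linear system with the same limiting matrix, by the mean value theorem. So it also obeys \eqref{mode}. In particular, $\Gamma_2-\Gamma_1$ and $U_2-U_1$ have a common strict sign for small $\xi>0$.

\subsection{Proof of uniqueness}

In each case we show that two distinct heteroclinic profiles would be ordered, contrary to Lemma \ref{noorder}. Put $\delta=\lambda-1-2b$.

\medskip\noindent\emph{Case $m\le0$.}
Label the profiles so that $U_2>U_1$ near $0$. If this inequality holds on $(0,\xi_1)$, then \eqref{ode} and \eqref{avg} show that $V$, $\Sigma$, $\Gamma$ and $\Theta$ are strictly ordered in the same way on $(0,\xi_1]$. Since $U^n=\Sigma\Theta^\alpha\Gamma^{-m}$, we get $U_2(\xi_1)>U_1(\xi_1)$. So the ordering persists for all $\xi$.

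\medskip\noindent\emph{Case $m>0$, $\delta\le0$.}
Eliminating $V$ from \eqref{int} gives
$$
\Sigma=\Sigma_0+\lambda^2\xi^2\Gamma+\int_0^\xi\big[b(1+b)(\xi-\zeta)-\lambda\delta\zeta\big]\Gamma(\zeta)\,d\zeta ,
$$
and the kernel is positive. Let the first profile be the one of Theorem \ref{T1}, so that $\sigma_1$ is decreasing. Suppose $\gamma_2>\gamma_1$ on $(0,t_1)$, with equality at $t_1$. Then $\sigma_2>\sigma_1$ on $(0,t_1]$, and
$$
\theta_2(t_1)-\theta_1(t_1)>\int_0^{t_1}\sigma_1\,d(\gamma_2-\gamma_1)=-\int_0^{t_1}(\gamma_2-\gamma_1)\,d\sigma_1>0 .
$$
The boundary term at $t=0$ vanishes because $\sigma_1\gamma_i=O(t^c)$. By \eqref{hist}, $u_2(t_1)>u_1(t_1)$, which is impossible at a first contact. If instead $\gamma_2<\gamma_1$ initially, the same argument applies with all inequalities reversed.

\medskip\noindent\emph{Case $\delta>0$, with condition} (c).
Consider all profiles with the given $\Gamma_0$, indexed by $\phi$. The flow on $\cW$ converges exponentially as $\tau\to-\infty$, together with its derivative with respect to the initial point. Hence $\lim_{\xi\to0}\xi^{-2}p$, and with it the time shift that fixes $\Gamma_0$, is $C^1$ in $\phi$. Since $Z$ is a smooth function of $(\xi^{-2}p,w,r,s)$, the derivative $\partial_\phi Z$ solves \eqref{lin} and tends to zero at $-\infty$. It is nonzero because the arc is transverse to the flow. We show that its component $g$ never vanishes. By linearity we may assume $C>0$ in \eqref{mode}.

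We pass to variations at fixed strain instead of fixed time:
$$
T=g/r,\qquad h_*=h-kT,\qquad j_*=j-YT,\qquad \nu_*=\nu-\omega T .
$$
Let $E=W-Y=|d|-Q$. Since $\lambda>b$, \eqref{Sig} gives $q<1$, and so $E>1-b>0$. Using \eqref{aux}, $\dot\omega=\omega(\rho-b-\omega)$ and $Q\omega=bW$, system \eqref{lin} becomes
\begin{align*}
\dot T&=\tfrac1n(j_*+\alpha h_*)-T,\qquad \dot h_*=k(j_*-h_*),\qquad \dot\nu_*=\omega\big((1+b)T-\nu_*\big),\\
\tfrac{d}{d\tau}j_*&=E\dot T+Q\nu_*+\big(2W+(1-b)Q\big)T-(Q+W)j_* .
\end{align*}
Now put $\vartheta=2/(\delta+2)\in(0,1)$ and $X=j_*-\vartheta ET$. From \eqref{aux},
$$
\dot E+(Q+W)E=(1-b)Q+(\delta+2)W .
$$
With our choice of $\vartheta$, the terms $WT$ cancel, and we find
$$
\dot X=\Big(\frac{(1-\vartheta)E}{n}-Q-W\Big)X+\frac{(1-\vartheta)\alpha E}{n}\,h_*+Q\nu_*+(1-\vartheta)\Big[\frac\vartheta nE^2-(2-b)E+(1-b)|d|\Big]T .
$$
We have $\vartheta|d|=2(\lambda+1-b)/(\lambda+1-2b)>2$. By (c), the quadratic polynomial in brackets has negative discriminant, so it is positive. Thus the linear system for $(T,h_*,\nu_*,X)$ has nonnegative off-diagonal coefficients.

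By \eqref{mode}, as $\tau\to-\infty$ the vector $(T,h_*,\nu_*,X)/(Ce^{z_+\tau})$ tends to
$$
\Big(\frac1{a+z_+},\quad \frac c{c+z_+}-\frac c{a+z_+},\quad \frac\lambda{\lambda+z_+}-\frac\lambda{a+z_+},\quad \frac{(1-\vartheta)|d|}{a+z_+}\Big).
$$
All four entries are positive. They therefore stay positive, and $g=rT$ never vanishes.

It follows that $\partial_\phi\Gamma$ has one sign on the connected set $\{(\phi,\xi):0<\xi<\xi_*(\phi)\}$. Say it is positive, the other case being symmetric. Let $\phi_1<\phi_2$ both be heteroclinic, and fix $\xi_1>0$. Decrease $\phi$ from $\phi_2$. As long as the profiles exist on $[0,\xi_1]$, they satisfy $\Gamma_\phi\le\Gamma_{\phi_2}$ there. By continuous dependence and Lemma \ref{cont}, they continue to exist on $[0,\xi_1]$ down to $\phi=\phi_1$. Hence $\Gamma_{\phi_1}(\xi_1)<\Gamma_{\phi_2}(\xi_1)$, as required.

\medskip
These three cases cover (a), (b) and (c). It remains to check the last sentence of the theorem. If $L\le\frac32N$, then \eqref{equiv} gives $\lambda<2Lb/N\le3b<1+2b$, which is (b). If $0<m\le3$ and $n\le1$, then $1<N\le5$ and $n/N<1-b<1$. The function $(1+y)^2/y$ decreases on $(0,1)$, so
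$$
\frac{n(2-b)^2}{1-b}<\frac{(N+n)^2}{N}\le\frac{(N+1)^2}{N}\le\frac{36}5<8 ,
$$
which is (c). \qed

\section{Emergence of localization}\label{S8}

Extend a profile from Theorem \ref{T1} to $\xi<0$, with $V$ odd and the other unknowns even. By \eqref{bc}, formula \eqref{ansatz} defines a classical solution of \eqref{pde} for $t>0$ and $x\in\mathbb R$. Its far field follows from \eqref{far}, \eqref{tail} and the convergence $(r,s)\to(r_1,s_1)$:
$$
V\to V_\infty,\quad \Sigma\sim bV_\infty\xi,\quad \Gamma\sim K\xi^{-\frac{1+\alpha}L},\quad U\sim r_1K\xi^{-\frac{1+\alpha}L},\quad \Theta\sim\frac{bV_\infty K}{s_1}\,\xi^{-\frac NL}\qquad(\xi\to\infty).
$$
These pure power laws also hold in the resonant case $N=L$. The logarithmic corrections listed for that case in \cite{LKT} do not arise.

As $t\to\infty$, each field behaves like a power of $t$, with the following exponents.
$$
\begin{array}{c|cccc}
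&\gamma&u&\theta&\sigma\\ \hline
x=0&a&a-1&c&d\\[2pt]
x\ne0&a-\frac{(1+\alpha)\lambda}{L}&a-1-\frac{(1+\alpha)\lambda}{L}&c-\frac{N\lambda}{L}&d+\lambda
\end{array}
$$
Strain and temperature grow without bound at every point, and strictly faster at the center of the band. The stress decays everywhere, and faster at the center by the factor $t^{-\lambda}$. The rescaled velocity $t^{-b}v$ tends to the step function $V_\infty\operatorname{sgn}x$. The localization found in \cite{LKT} for small $n$ thus occurs throughout the range \eqref{range}.

\end{document}
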